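# Classical vs quantum dynamics of a dissipative macrospin up to times linear in the system size

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ spins with a periodic drive, anisotropic all-to-all interactions and collective decay. Fan, Fal'ko and Li found numerically that the quantum and classical dynamics of this system agree up to the Lyapunov time and can then separate. We prove that the agreement lasts for all $t\ll N$, with or without chaos, once the classical spin is given an explicit noise of variance $O(1/N)$. The error in the magnetization and in the full Husimi distribution is at most $C\sqrt{(1+t)/N}$, and a classical diffusion determines the density matrix to the same accuracy in trace norm. Earlier rigorous bounds reach $t\sim\ln N$ for such spin models and $t\sim\hbar^{-1/2}$, the analog of $\sqrt N$, on flat phase space. We also prove that stable periodic orbits are followed for times exponential in $N$.

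## I. Introduction

Periodic driving, interactions and dissipation together can produce subharmonic oscillations and chaos in quantum many-body systems [1–3]. When the interactions have infinite range, the spins act as a single macrospin with effective Planck constant $\hbar\sim1/N$. We ask how long such a macrospin behaves classically.

Our model is that of Fan, Fal'ko and Li [1]. With $\hat S^a=N^{-1}\sum_j\hat\sigma_j^a$, where $a=1,2,3$ stands for $x,y,z$, and $\hat\sigma^\pm=\frac N2(\hat S^1\pm i\hat S^2)$, it reads

$$H(t)=\frac N2\,\mathbf h(t)\cdot\hat{\mathbf S}+N\sum_aJ_a(\hat S^a)^2,\tag{1}$$

$$\frac{d\hat\rho}{dt}=-i[H,\hat\rho]+\frac\kappa N\left(2\hat\sigma^-\hat\rho\,\hat\sigma^+-\{\hat\sigma^+\hat\sigma^-,\hat\rho\}\right).\tag{2}$$

Reference [1] uses $\mathbf h=\Gamma(\sin2\pi t,\,1-\cos2\pi t,\,0)$. We allow any smooth field of period 1.

The simulations of Ref. [1] follow the mean-field orbit $\mathbf m(t)$ up to the Lyapunov time. Afterwards, in the chaotic regime, the polarization decays and the density matrix spreads along its diagonal. In the period-2 regime, the quantum response relaxes to period 1. On the rigorous side, Carollo and Lesanovsky [4] bounded the error $\mathcal E_N(t)=\sum_a\langle(\hat S^a-m_a(t))^2\rangle$ by $Ce^{Ct}/N$. This controls times of order $\ln N$.

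Longer times have been reached on flat phase space by comparing the Lindblad equation with a Fokker–Planck equation. Hernández, Ranard and Riedel [5] obtained an error $Ct\sqrt\hbar$ for nondegenerate diffusion. Galkowski and Zworski [6] proved a Hilbert–Schmidt version. For frictionless systems, Z. Li [7] gave a direct trace-norm comparison, which Smith [8] extended to a class of degenerate diffusions. At fixed coupling to the bath, all these bounds require $t\ll\hbar^{-1/2}$. None covers Eq. (2), which lives on a sphere, has friction, and has a diffusion that degenerates on the equator.

Our main result, Theorem 2, bounds the quantum–classical error for Eq. (2) by a constant times

$$e_N(t)=\sqrt{(1+t)/N}.\tag{3}$$

This squares the previously accessible time scale. For the drive of Ref. [1], it holds for every $\Gamma\ne0$, every $\kappa>0$ and all $J_a$. Table I compares the results.

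**Table I.** Times over which a classical description is established.

| Source | Classical description | Error | Times |
|---|---|---|---|
| [1], numerical | one chaotic orbit | — | Lyapunov time |
| [4] | any single orbit | $\mathcal E_N\lesssim e^{Ct}/N$ | $\ln N$ |
| [5–8], flat space | Fokker–Planck | $t\sqrt\hbar$ | $\hbar^{-1/2}\sim\sqrt N$ |
| Theorem 1 | one stable orbit | $\mathcal E_N\lesssim 1/N+te^{-cN}$ | $e^{cN}$ |
| Theorem 2 | Fokker–Planck | $\sqrt{(1+t)/N}$ | $N$ |

Section II puts the quantum and classical equations in a common form. Section III treats stable motion, and Sec. IV proves the main theorem. Section V derives the density matrix profile, and Sec. VI concludes. Supporting calculations are in the appendices.

## II. Methodology

The initial state is a product state $|\mathbf n_0\rangle$ with all spins along a unit vector $\mathbf n_0$. The evolution stays in the $(N+1)$-dimensional symmetric subspace. Constants $C,c>0$ may change from line to line and never depend on $N$ or $t$.

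### A. Lindblad master equation

Define the superoperators

$$\mathcal R_aX=-\tfrac{iN}2[\hat S^a,X],\qquad \mathcal M_aX=\tfrac12\{\hat S^a,X\}.\tag{4}$$

The $\mathcal R_a$ generate rotations. Appendix A shows that the generator of Eq. (2) is exactly

$$\mathcal L_t=\sum_a\mathcal R_a\,\Omega_a(t,\boldsymbol{\mathcal M})+\frac\kappa N(\mathcal R_1^2+\mathcal R_2^2),\tag{5}$$

where

$$\boldsymbol\Omega(t,\mathbf n)=\mathbf h(t)+K\mathbf n,\qquad K=\begin{pmatrix}4J_1&-\kappa&0\\ \kappa&4J_2&0\\0&0&4J_3\end{pmatrix}.\tag{6}$$

### B. Classical dynamics

Let $\nabla$ be the gradient on the unit sphere and $\boldsymbol\ell=\mathbf n\times\nabla$. The fields $\ell_a$ span each tangent plane. They satisfy $\sum_a\ell_a^2=\Delta$ and $\sum_a(\ell_af)^2=|\nabla f|^2$. We write $\ell^\alpha$ for an ordered product of $|\alpha|$ of them.

The mean-field equation of Ref. [1] is $d\mathbf m/dt=\boldsymbol\Omega\times\mathbf m$. We denote its flow from time $s$ to time $t$ by $\varphi_{t,s}$, and the derivative along the flow by $\dot f=(\partial_t+\boldsymbol\Omega\cdot\boldsymbol\ell)f$.

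At finite $N$ we use the Stratonovich equation

$$d\mathbf y=\boldsymbol\Omega(t,\mathbf y)\times\mathbf y\,dt+\sqrt{2\kappa/N}\sum_{a=1,2}(\mathbf e_a\times\mathbf y)\circ dW_a,\tag{7}$$

with independent Wiener processes $W_a$ and initial density $p_0(\mathbf y)\propto e^{N\mathbf n_0\cdot\mathbf y}$. Langevin equations of this kind are familiar semiclassical approximations [9].

The density $p_t$ of $\mathbf y_t$ also evolves under Eq. (5), now with $\mathcal R_a=-\ell_a$ acting on $\mathbf y$ and with $\mathcal M_a$ equal to multiplication by $y_a$. We can therefore treat both cases together. The norm $\|\cdot\|$ is the trace norm on Hermitian matrices or the $L^1$ norm on real functions. In both cases the propagator $U(t,s)$ is a contraction.

The noise in Eq. (7) has rank one on the equator, so Theorem 2 needs the following condition.

**(E)** No mean-field orbit remains on the equator for a time interval of length 1.

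The drive of Ref. [1] satisfies (E) whenever $\Gamma\neq0$. Indeed, if $m_3=0$ on an interval, the mean-field equation makes $m_1$ and $m_2$ constant there. Then $dm_3/dt=\Gamma(m_2\sin2\pi t+m_1\cos2\pi t)+\text{const}$. This cannot vanish identically, because $m_1^2+m_2^2=1$.

### C. Wave packets of adjustable width

Let $|\mathbf n,k\rangle$ be the Dicke state with $k$ spins opposite to $\mathbf n$. For $\epsilon>0$ put $q=(\epsilon-1)/(\epsilon+1)$ and define

$$\tau_{\rm q}(\mathbf n,\epsilon)=(1-q)\sum_{k=0}^Nq^k|\mathbf n,k\rangle\langle\mathbf n,k|,\qquad \tau_{\rm cl}(\mathbf n,\epsilon)(\mathbf y)=\frac{N}{2\pi\epsilon}e^{-N(1-\mathbf n\cdot\mathbf y)/\epsilon}.\tag{8}$$

Both have transverse variance approximately $\epsilon/N$, and $\tau_{\rm q}(\mathbf n,1)=|\mathbf n\rangle\langle\mathbf n|$. The $\tau_{\rm q}$ are spin analogs of the Cahill–Glauber operators [10]. For $\epsilon<1$ they are narrower than the uncertainty principle allows and are not positive. We will only need bounds on their norms.

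Set $\delta=N^{-1/2}$. Let $\eta=1$ in the quantum case and $\eta=0$ in the classical case, and put $\mathsf B=\epsilon-\eta+(\epsilon^2-\eta)\partial_\epsilon$.

**Lemma 1.** *With derivatives acting on $(\mathbf n,\epsilon)$, both families satisfy*

$$\mathcal R_a\tau=\ell_a\tau,\tag{9}$$

$$\mathcal M_a\tau=n_a\tau+\delta^2(\epsilon\nabla_a-n_a\mathsf B)\tau,\tag{10}$$

$$\Delta\tau=2(N+\eta)\partial_\epsilon\tau-\partial_\epsilon[(\epsilon^2-\eta)\partial_\epsilon\tau],\tag{11}$$

$$\|(\delta\ell)^\alpha\partial_\epsilon^j\tau\|\le C_{\alpha,j}.\tag{12}$$

*The bound is uniform in $N$ and $\mathbf n$, and for $\epsilon$ in any compact subset of $(0,\infty)$.*

The proof is in Appendix A. Since $\mathcal R_a$ commutes with operations on the parameters, Eqs. (5), (9) and (10) give the exact formula

$$\mathcal L_t\tau=\boldsymbol\Omega\cdot\boldsymbol\ell\,\tau+\delta^2\left[\kappa\mathsf A+\epsilon\mathsf K-\mathsf B\,(K\mathbf n)\cdot\boldsymbol\ell\right]\tau,\tag{13}$$

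where $\mathsf A=\ell_1^2+\ell_2^2$ and $\mathsf K=\sum_{a,b}K_{ab}\nabla_b\ell_a$.

Finally, a second-order operator $\mathsf D$ with $\mathsf D1=0$ has a symbol $\sigma_{\mathsf D}$. This is the quadratic form in the chain rule

$$\mathsf D\chi(f)=\chi'(f)\mathsf Df+\chi''(f)\sigma_{\mathsf D}(\nabla f).$$

## III. Lyapunov analysis of stable motion

The Husimi function $Q_t(\mathbf n)=\frac{N+1}{4\pi}\langle\mathbf n|\hat\rho(t)|\mathbf n\rangle$ is a probability density with mean $\frac N{N+2}\langle\hat{\mathbf S}\rangle$. For the coherent projector, $\mathsf B=0$. The adjoint of Eq. (5), together with Eqs. (9) and (10), therefore gives

$$\partial_tQ=-\sum_a\ell_a(\Omega_aQ)+\delta^2\Big(\kappa\mathsf A-\sum_{a,b}K_{ab}\ell_a\nabla_b\Big)Q.$$

Integrating by parts, we obtain

$$\frac d{dt}\int fQ_t=\int(\dot f+\delta^2\mathsf D_Qf)\,Q_t,\tag{14}$$

where $\mathsf D_Q$ is a smooth, $N$-independent second-order operator with $\mathsf D_Q1=0$.

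Such exact equations underlie instanton calculations of exponentially slow switching between fixed points [11]. Exponential lifetimes are also expected for dissipative time crystals [2,3]. The symbol of $\mathsf D_Q$ need not be positive, so the theory of classical diffusions [12] does not apply directly. Its exponential test functions still work, however, because $Q_t\ge0$.

**Theorem 1.** *(a) Let $V(t,\mathbf n)$ be smooth, with derivatives up to second order bounded for $t\ge0$. Suppose that $V(0,\mathbf n_0)<0$ and that, for some $d>0$, $\dot V\le-d$ wherever $|V|\le d$. Then*

$$\int_{V(t,\cdot)\ge0}Q_t\le C(1+t)e^{-cN}.\tag{15}$$

*(b) Let $\mathbf m(t)=\varphi_{t,0}(\mathbf n_0)$. Suppose that $\|D\varphi_{t,s}(\mathbf m(s))\|\le C_0e^{-\nu(t-s)}$ for some $\nu>0$ and all $t\ge s\ge0$. Then*

$$\mathcal E_N(t)\le C\left(N^{-1}+te^{-cN}\right).\tag{16}$$

The hypothesis of (b) holds when $\mathbf m(t)$ converges to a periodic orbit with negative maximal Lyapunov exponent. The exponent is taken within the sphere, since conservation of $|\mathbf m|$ adds a zero exponent in $\mathbb R^3$.

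*Proof.* It suffices to treat large $N$.

(a) Take $f=\chi(V)$ with $\chi(v)=(1+e^{-aNv})^{-1}$ and $a>0$. Since $|\chi''|\le aN\chi'$,

$$\dot f+\delta^2\mathsf D_Qf\le\chi'(V)\,(\dot V+C/N+Ca).$$

For small fixed $a$, this is nonpositive where $|V|\le d$. Elsewhere $\chi'\le aNe^{-aNd}$. Also $\int fQ_0\le Ce^{-cN}$, because $Q_0\propto(1+\mathbf n_0\cdot\mathbf n)^N$. Now integrate Eq. (14) and use $f\ge\frac12$ on $\{V\ge0\}$.

(b) Fix $T$ with $C_0e^{-\nu T}\le\frac14$, and set

$$Y(s,\mathbf n)=\int_0^T|\varphi_{s+v,s}(\mathbf n)-\mathbf m(s+v)|^2\,dv.$$

Uniformly in $s$, this function has bounded derivatives and lies between two positive multiples of $|\mathbf n-\mathbf m(s)|^2$. Moreover,

$$\dot Y=|\varphi_{s+T,s}(\mathbf n)-\mathbf m(s+T)|^2-|\mathbf n-\mathbf m(s)|^2.$$

By Taylor's theorem there are $c_1,Y_0>0$ such that $\dot Y\le-c_1Y$ wherever $Y\le2Y_0$. Part (a) therefore applies to $V=Y-Y_0$, and Eq. (14) gives

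$$\frac d{dt}\int YQ_t\le-c_1\int YQ_t+\frac CN+C(1+t)e^{-cN}.$$

Initially $\int YQ_0\le C/N$, so Grönwall's inequality bounds $\int|\mathbf n-\mathbf m|^2Q_t$ by the right side of Eq. (16). This integral equals $2-\frac{2N}{N+2}\mathbf m\cdot\langle\hat{\mathbf S}\rangle$, while $\mathcal E_N=2+\frac2N-2\mathbf m\cdot\langle\hat{\mathbf S}\rangle$. The two differ by at most $6/N$. ∎

The decay of a stable period-2 response to period 1, seen in Ref. [1], thus takes a time at least exponential in $N$. Part (a) gives the same conclusion for a trapping region that alternates between two disjoint bands, even if the motion inside the bands is chaotic.

## IV. Quantum case vs classical case

We now drop all stability assumptions.

**Theorem 2.** *Assume $\kappa>0$ and (E). There is a smooth, 1-periodic, $N$-independent function $\epsilon(t,\mathbf n)\in(0,\frac12]$ with the following property. For every $N$ and $\mathbf n_0$ there is a classical diffusion $\mathbf X_t$ on the sphere such that, with $\epsilon_t=\epsilon(t,\mathbf X_t)$ and for all $t\ge0$,*

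$$\big\|\hat\rho(t)-\mathbb E\,\tau_{\rm q}(\mathbf X_t,\epsilon_t)\big\|+\big\|p_t-\mathbb E\,\tau_{\rm cl}(\mathbf X_t,\epsilon_t)\big\|\le C\sqrt{\frac{1+t}N}.\tag{17}$$

*Furthermore, the solutions of Eqs. (2) and (7) satisfy*

$$\big\|Q_t-e^{\Delta/2N}p_t\big\|_{L^1}+\big|\langle\hat{\mathbf S}(t)\rangle-\mathbb E\,\mathbf y_t\big|\le C\sqrt{\frac{1+t}N}.\tag{18}$$

*The constant $C$ depends only on $\mathbf h$, the $J_a$ and $\kappa$.*

The factor $e^{\Delta/2N}$ accounts for the finite resolution of a coherent-state measurement.

The idea of comparing both evolutions with one random wave packet comes from Ref. [5]. There, the packet fails to solve the evolution equation by a defect of size $\sqrt\hbar$, and its norm is integrated over time. We use the additional fact that the leading defect consists of *derivatives* of the packet. Their effect on a bounded observable obeys a square-integral bound in time, which turns $t$ into $\sqrt t$.

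### A. Choice of the width

We first remove the degeneracy on the equator by letting the packet shrink as it crosses. The lost width reappears as diffusion of its center. This is a version of the escape-function device of microlocal analysis.

By (E), periodicity and compactness,

$$\gamma=\min_{s,\mathbf n}\int_0^1[\varphi_{s+v,s}(\mathbf n)]_3^2\,dv>0.$$

Put $\Lambda=(\|K\|_{\rm op}+1)/\gamma$ and $\bar\epsilon=\min(\frac12,\kappa/\Lambda)$. For $s\ge0$ define

$$\epsilon(s,\mathbf n)=\bar\epsilon\,e^{-2\Lambda\psi(s,\mathbf n)},\qquad\psi(s,\mathbf n)=\int_0^1(1-v)[\varphi_{s+v,s}(\mathbf n)]_3^2\,dv.\tag{19}$$

The initial state has $\epsilon=1$, so we add a preparatory interval $-1\le s<0$. On it we set $\mathbf h$, $K$ and $\kappa$ to zero, so that $\mathcal L_s=0$, and take

$$\epsilon(s,\mathbf n)=-s+(1+s)\,\epsilon(0,\mathbf n).$$

Then $\bar\epsilon e^{-\Lambda}\le\epsilon\le1$ for all $s\ge-1$. Define

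$$\mathcal G_s=\boldsymbol\Omega\cdot\boldsymbol\ell+\delta^2\mathsf D_s,\qquad\mathsf D_s=\kappa\mathsf A+\epsilon\mathsf K-\tfrac12\dot\epsilon\,\Delta.\tag{20}$$

**Lemma 2.** *For all $s\ge-1$ and $\boldsymbol\xi\perp\mathbf n$, we have $\sigma_{\mathsf D_s}(\boldsymbol\xi)\ge\theta|\boldsymbol\xi|^2$, where $\theta=\min(\frac14,\bar\epsilon e^{-\Lambda})$.*

*Proof.* For $s<0$ this follows from $\dot\epsilon\le-\frac12$. For $s\ge0$ and $|\boldsymbol\xi|=1$,

$$\sigma_{\mathsf A}=1-(\mathbf n\times\boldsymbol\xi)_3^2\ge n_3^2,\qquad\sigma_{\mathsf K}=(\mathbf n\times\boldsymbol\xi)\cdot K\boldsymbol\xi\ge-\|K\|_{\rm op}.$$

Differentiating $\psi$ along an orbit and integrating by parts in $v$ gives $\dot\psi\ge\gamma-n_3^2$. Since $-\frac12\dot\epsilon=\Lambda\epsilon\dot\psi$,

$$\sigma_{\mathsf D_s}\ge(\kappa-\Lambda\epsilon)n_3^2+\epsilon(\Lambda\gamma-\|K\|_{\rm op})\ge\epsilon.\qquad∎$$

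Hence $\mathcal G_s$ generates a diffusion on the sphere. We take $\mathbf X_s$ to be this diffusion, started from $\mathbf X_{-1}=\mathbf n_0$. It is the same in the quantum and classical cases.

### B. Structure of the defect

Let $P(s,\mathbf n)=\tau(\mathbf n,\epsilon(s,\mathbf n))$. The operators $Z_a=\delta\ell_a$ and $\mathcal T=\partial_s+\mathcal G_s$ act after the substitution $\epsilon=\epsilon(s,\mathbf n)$.

**Lemma 3.** *In both cases,*

$$\mathcal TP-\mathcal L_sP=\delta\sum_{1\le|\alpha|\le3}c_\alpha(s,\mathbf n)\,Z^\alpha P+\delta^2E(s,\mathbf n).\tag{21}$$

*The real functions $c_\alpha$ and all their $\mathbf n$-derivatives are bounded, and $\|Z^\beta P\|+\|Z^\beta E\|\le C_\beta$ for every $\beta$. These bounds are uniform in $N$, $s$ and $\mathbf n$.*

The proof is in Appendix B. The essential point is that the sum has no term with $|\alpha|=0$.

### C. Square-root growth of the error

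We now prove Eq. (17). Fix $t\ge0$ and a real linear functional $A$ of norm at most 1. For $-1\le s\le t$ set

$$u(s,\mathbf n)=A\big(U(t,s)P(s,\mathbf n)\big),\qquad u_k^2=\sum_{|\alpha|=k}(Z^\alpha u)^2,\qquad w^2=u_1^2+u_2^2+u_3^2,$$

with $u_k,w\ge0$. The propagator is a contraction, and $\partial_sU(t,s)=-U(t,s)\mathcal L_s$ on matrices and on smooth functions. Lemma 3 therefore gives, for $r=\mathcal Tu$,

$$|Z^\alpha u|\le C_\alpha,\qquad|Z^\alpha r|\le C_\alpha\delta,\qquad|r|\le C\delta w+C\delta^2.\tag{22}$$

We estimate $w$ by Bernstein's method of combining squares of derivatives. By Lemma 2, every smooth real $f$ satisfies

$$\mathcal T(f^2)\ge2f\,\mathcal Tf+2\theta\sum_a(Z_af)^2.\tag{23}$$

For $|\alpha|=k\in\{1,2\}$, write

$$\mathcal TZ^\alpha u=Z^\alpha r+\delta^k[\boldsymbol\Omega\cdot\boldsymbol\ell,\ell^\alpha]u+\delta^{k+2}[\mathsf D_s,\ell^\alpha]u.$$

The two commutators have bounded coefficients and orders at most $k$ and $k+1$, respectively. Equation (22) then yields $|\mathcal TZ^\alpha u|\le C(u_k+\delta)$. Applying Eq. (23) to $u$ and to each $Z^\alpha u$, we find

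$$\mathcal T(u^2)\ge2\theta u_1^2-C\delta w-C\delta^2,$$

$$\mathcal T(u_k^2)\ge2\theta u_{k+1}^2-C_1u_k^2-C\delta^2\qquad(k=1,2).$$

Let $b=\max(1,C_1/\theta)$ and $F=b^2u^2+b\,u_1^2+u_2^2$. Then $0\le F\le C$, and

$$\mathcal TF\ge\theta w^2-C\delta w-C\delta^2\ge\tfrac\theta2w^2-C'\delta^2.$$

Both $u$ and $F$ are continuous at $s=0$, so Dynkin's formula applies on all of $[-1,t]$. For $F$ it gives

$$\mathbb E\int_{-1}^tw(s,\mathbf X_s)^2\,ds\le C\left[1+\delta^2(1+t)\right]=C(1+e_N^2).\tag{24}$$

For $u$, combined with Eq. (22), the Cauchy–Schwarz inequality and Eq. (24), it gives

$$\big|\mathbb E\,u(t,\mathbf X_t)-u(-1,\mathbf n_0)\big|\le\mathbb E\int_{-1}^t|r(s,\mathbf X_s)|\,ds\le Ce_N\sqrt{1+e_N^2}+Ce_N^2.$$

If $e_N\le1$, this is at most $Ce_N$. If $e_N>1$, the same bound follows from $|u|\le C$. Taking the supremum over $A$, we obtain

$$\|\mathbb E\,P(t,\mathbf X_t)-U(t,0)\tau(\mathbf n_0,1)\|\le Ce_N(t).$$

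Finally, $\tau_{\rm q}(\mathbf n_0,1)=\hat\rho(0)$ and $\tau_{\rm cl}(\mathbf n_0,1)=(1-e^{-2N})p_0$. This proves Eq. (17). Appendix C deduces Eq. (18). ∎

## V. Density matrix profile

Let $\rho_{M,M'}$ be the matrix elements of $\hat\rho(t)$ in the Dicke basis, where $\hat S^3|M\rangle=\frac{2M}N|M\rangle$.

**Corollary.** *Under the assumptions of Theorem 2, the following hold.*

*(a) For every $L>0$ there is a density matrix $\hat\rho^{(L)}$ whose elements vanish for $|M-M'|\ge L\sqrt N$ and which satisfies*

$$\|\hat\rho(t)-\hat\rho^{(L)}\|\le C/L+Ce_N(t).$$

*(b) For every Lipschitz function $f$ with $|f|\le1$,*

$$\Big|\sum_M\rho_{M,M}\,f(2M/N)-\mathbb E f(y_3(t))\Big|\le Ce_N(t)+C\,\frac{\operatorname{Lip}f}{\sqrt N}.$$

*Proof.* (a) Let $g(v)\propto[\sin(v/4)/v]^4$ be a probability density on $\mathbb R$. It has a finite first absolute moment, and its Fourier transform $\hat g$ vanishes outside $(-1,1)$. Put

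$$\hat\rho^{(L)}=\int g(v)\,e^{v\delta\mathcal R_3/L}\hat\rho(t)\,dv.$$

This average over rotations multiplies $\rho_{M,M'}$ by $\hat g((M-M')/L\sqrt N)$. It is a contraction, and by Eqs. (9) and (12) it moves each packet by at most $C/L$. Now apply Eq. (17).

(b) In the state $|\mathbf n,k\rangle$ we have $\sum_a\langle(\hat S^a-n_a)^2\rangle=(4k+2)/N$. Summing with the weights of Eq. (8) gives

$$\operatorname{Tr}[\tau_{\rm q}f(\hat S^3)]=f(n_3)+O\big(\delta(1+\operatorname{Lip}f)\big).$$

The same holds for $\int f(y_3)\tau_{\rm cl}$, because $\int|\mathbf y-\mathbf n|^2\tau_{\rm cl}\le2\epsilon/N$. Apply Eq. (17) again. ∎

Reference [1] observed that in the chaotic regime the density matrix is concentrated near its diagonal and extended along it. For $t\ll N$, the corollary separates these two features. The concentration occurs in every regime. The extent along the diagonal is that of the classical ensemble, and by Eq. (18) the same ensemble accounts for the loss of polarization.

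## VI. Conclusions

The driven dissipative macrospin follows the classical Langevin equation (7) for all $t\ll N$, whatever the sign of the Lyapunov exponent. Its departure from a single chaotic orbit within this window reflects the spreading of the classical ensemble. A stable periodic orbit remains accurate for an exponentially long time.

The constants are not optimized and may be large for weak dissipation, so we make no quantitative claim at the sizes simulated in Ref. [1]. Unlike Refs. [5–8], we do not track the dependence on the bath coupling. Our trace-norm statement uses an intermediate mixture, as in Ref. [5], rather than the direct Weyl quantization of Refs. [7,8]. We have not proved that the time scale $N$ is optimal. Agreement for all times should not be expected in general, since instanton calculations indicate that Gaussian-noise approximations give incorrect switching barriers [11].

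## Appendix A: Derivation of the generator and packet identities

**Equation (5).** The Hamiltonian part follows from $[(\hat S^a)^2,X]=[\hat S^a,\{\hat S^a,X\}]$. For the dissipator, put $\Sigma_a=N\hat S^a$ and expand:

$$\begin{aligned}2\hat\sigma^-X\hat\sigma^+-\{\hat\sigma^+\hat\sigma^-,X\}&=-\tfrac14\sum_{a=1,2}[\Sigma_a,[\Sigma_a,X]]+\tfrac i4\big([\Sigma_1,\{\Sigma_2,X\}]-[\Sigma_2,\{\Sigma_1,X\}]\big)\\&=(\mathcal R_1^2+\mathcal R_2^2)X+N(\mathcal R_2\mathcal M_1-\mathcal R_1\mathcal M_2)X.\end{aligned}$$

**Lemma 1.** Equation (9) expresses rotational covariance. It also turns $\ell^\alpha\tau$ into a product of the $\mathcal R_a$, in reverse order, applied to $\tau$. By covariance, it suffices to check the remaining statements at $\mathbf n=\mathbf e_3$.

*Quantum packets.* Let $\mu_k=(1-q)q^k$ and $g_k=\langle k+1|\hat\sigma^-|k\rangle=\sqrt{(k+1)(N-k)}$. From $dq/d\epsilon=(1-q)^2/2$ and $\epsilon^2-1=4q/(1-q)^2$ we get

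$$2\partial_\epsilon\mu_k=(1-q)^2[kq^{k-1}-(k+1)q^k],\qquad\mathsf B\mu_k=2k\mu_k,\tag{A1}$$

$$\partial_\epsilon[(\epsilon^2-1)\partial_\epsilon\mu_k]=(1-q)^2[k^2q^{k-1}-(k+1)^2q^k].\tag{A2}$$

Since $\hat S^3|k\rangle=(1-2k/N)|k\rangle$, the identity $\mathsf B\mu_k=2k\mu_k$ is the third component of Eq. (10).

For the first component, note that $\mathcal M_1\tau$ and $\nabla_1\tau=\mathcal R_2\tau$ are real symmetric matrices that only connect neighboring $k$. Their $(k+1,k)$ entries are $g_k(\mu_k+\mu_{k+1})/2N$ and $g_k(\mu_k-\mu_{k+1})/2$. The ratio is $\epsilon/N$, as required. The second component follows by rotation about $\mathbf e_3$.

The matrix $\Delta\tau=(\mathcal R_1^2+\mathcal R_2^2)\tau$ is diagonal, with entries

$$g_k^2(\mu_{k+1}-\mu_k)+g_{k-1}^2(\mu_{k-1}-\mu_k)=(1-q)^2\left[k(N+1-k)q^{k-1}-(k+1)(N-k)q^k\right].$$

By Eqs. (A1) and (A2), this is Eq. (11).

Each of $\delta\mathcal R_1$ and $\delta\mathcal R_2$ maps $|k\rangle\langle l|$ to at most four matrix units. In each, one index is shifted by one, and the coefficient is at most $\sqrt{\max(k,l)+1}$ in modulus. The operator $\mathcal R_3$ multiplies $|k\rangle\langle l|$ by a number of modulus $|k-l|$. Hence

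$$\|(\delta\ell)^\alpha\partial_\epsilon^j\tau\|\le C_\alpha\sum_{k\ge0}(k+1)^{|\alpha|/2}|\partial_\epsilon^j\mu_k|.$$

The sum is uniformly bounded because $|q|$ stays away from 1. This proves Eq. (12).

*Classical packets.* Put $\beta=N/\epsilon$ and $v=\beta(1-\mathbf n\cdot\mathbf y)$. Differentiation gives

$$\nabla\tau=\beta[\mathbf y-(\mathbf n\cdot\mathbf y)\mathbf n]\tau,\qquad\epsilon\,\partial_\epsilon\tau=(v-1)\tau,$$

$$\Delta\tau=[2\beta(v-1)-v^2+2v]\tau,\qquad\partial_\epsilon(\epsilon^2\partial_\epsilon\tau)=(v^2-2v)\tau.$$

The first line gives Eq. (10), and the second gives Eq. (11).

Each $\epsilon^j\partial_\epsilon^j\tau$ is $\tau$ times a polynomial in $v$. The operators $\beta^{-1/2}\mathcal R_a$ preserve the class of products of $\tau$ with polynomials in $v$, $\sqrt\beta y_1$, $\sqrt\beta y_2$, $y_3$ and $\beta^{-1/2}$. Such products are uniformly bounded in $L^1$, since $\beta(y_1^2+y_2^2)\le2v$ and $\tau\,d\mathbf y=e^{-v}dv\,d\phi/2\pi$. This proves Eq. (12). ∎

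## Appendix B: Derivation of the defect

We prove Lemma 3. Write $\mathcal O(\delta^k)$ for a finite sum of terms

$$\delta^{k'}c(s,\mathbf n)\,(\delta\ell)^\alpha\partial_\epsilon^j\tau,\qquad k'\ge k,$$

where $\epsilon=\epsilon(s,\mathbf n)$ is substituted after differentiating. The coefficients $c$ are independent of $N$, smooth on $[-1,0]$, and smooth and periodic for $s\ge0$.

By Eq. (12), such a sum has norm at most $C\delta^k$. By the chain rule, each $Z_a$ preserves the class $\mathcal O(\delta^k)$, and

$$Z^\alpha P=(\delta\ell)^\alpha\tau+\mathcal O(\delta).\tag{B1}$$

Call an expression *admissible* if it has the form $\delta\sum_{1\le|\alpha|\le3}c_\alpha Z^\alpha P+\mathcal O(\delta^2)$, with coefficients of the same kind. We must show that $\mathcal TP-\mathcal L_sP$ is admissible.

Equation (11) and its $\ell_a$-derivative give

$$\partial_\epsilon\tau=\tfrac12\delta^2\Delta\tau+\mathcal O(\delta^2),\qquad\delta\ell_a\partial_\epsilon\tau=\tfrac12\delta^3\ell_a\Delta\tau+\mathcal O(\delta^2).\tag{B2}$$

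Together with Eq. (B1), this shows that the following two expressions are admissible:

$$\delta^2\ell_a\tau=\delta Z_aP+\mathcal O(\delta^2),\qquad\delta^2\ell_a\partial_\epsilon\tau=\tfrac\delta2\sum_bZ_aZ_b^2P+\mathcal O(\delta^2).\tag{B3}$$

The chain rule also gives $\delta^2(\ell_aP-\ell_a\tau)=\mathcal O(\delta^2)$ and

$$\delta^2(\ell_a\ell_bP-\ell_a\ell_b\tau)=\delta^2\left[(\ell_a\epsilon)\ell_b+(\ell_b\epsilon)\ell_a\right]\partial_\epsilon\tau+\mathcal O(\delta^2).$$

The operator $\mathsf D_s$ is a combination of the $\ell_a\ell_b$ and $\ell_a$. Hence $\delta^2(\mathsf D_sP-\mathsf D_s\tau)$ is admissible by Eq. (B3).

Finally, $(\partial_s+\boldsymbol\Omega\cdot\boldsymbol\ell)P=\boldsymbol\Omega\cdot\boldsymbol\ell\,\tau+\dot\epsilon\,\partial_\epsilon\tau$. Using Eqs. (13) and (20), we find

$$\mathcal TP-\mathcal L_sP=\dot\epsilon\left(\partial_\epsilon\tau-\tfrac12\delta^2\Delta\tau\right)+\delta^2(\mathsf D_sP-\mathsf D_s\tau)+\delta^2\mathsf B\,(K\mathbf n)\cdot\boldsymbol\ell\,\tau.$$

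The first term is $\mathcal O(\delta^2)$ by Eq. (B2). The second was just shown to be admissible, and the third is admissible by Eq. (B3). ∎

## Appendix C: Comparison of the Husimi and classical densities

We deduce Eq. (18) from Eq. (17). The Husimi map $X\mapsto Q[X]$ is a contraction from the trace norm to $L^1$, and $e^{\Delta/2N}$ is a contraction on $L^1$. For the first term of Eq. (18), it therefore suffices to show that $Q[\tau_{\rm q}(\mathbf n,\epsilon)]$ and $e^{\Delta/2N}\tau_{\rm cl}(\mathbf n,\epsilon)$ both lie within $C/N$ of $\tau_{\rm cl}(\mathbf n,1+\epsilon)$.

Put $v=N(1-\mathbf n\cdot\mathbf y)/(1+\epsilon)$, so that $0\le v\le N(1+|q|)$. The binomial theorem gives

$$Q[\tau_{\rm q}]\,d\mathbf y=\Big(1+\frac1N\Big)\Big(1-\frac vN\Big)^N\frac{dv\,d\phi}{2\pi},\qquad\text{while}\qquad\tau_{\rm cl}(\mathbf n,1+\epsilon)\,d\mathbf y=e^{-v}\frac{dv\,d\phi}{2\pi}.$$

For $v\le N$ we use $0\le e^{-v}-(1-v/N)^N\le v^2e^{-v}/N$. The range $v>N$ contributes at most $2N|q|^N+e^{-N}$. The $L^1$ distance is thus at most $C/N$.

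For the classical packet, Eqs. (11) and (12) give, for $0\le s\le1$,

$$\Big\|\frac d{ds}\,e^{(1-s)\Delta/2N}\tau_{\rm cl}(\mathbf n,\epsilon+s)\Big\|\le\frac CN.$$

Integrating over $s$ gives the required bound.

The means of $Q_t$ and $e^{\Delta/2N}p_t$ are $\frac N{N+2}\langle\hat{\mathbf S}\rangle$ and $e^{-1/N}\mathbb E\,\mathbf y_t$. The bound on the magnetization follows. ∎
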